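# A one-page proof that commutative bimonoids have complemented MacNeille completions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galatos and Přenosil proved that every commutative (ℓ-)bimonoid $A$ embeds, in a doubly dense way, into a complete complemented commutative ℓ-bimonoid. Their proof uses involutive residuated frames. We give a short proof from the definitions. The completion is a quotient of the monoid of subsets of $A\times A$, and the properties of the embedding follow from one identity, proved by one chain of inequalities. The method also gives short proofs of uniqueness, universality, and the version without units.

## 1. The theorem

Throughout, all monoids and semigroups are commutative. The definitions are those of [GP], whose results we cite by their arXiv numbering.

A *bimonoid* is a poset with two order-preserving monoid structures $(\cdot,1)$ and $(+,0)$ satisfying
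$$x(y+z)\le xy+z. \tag{H}$$
A *homomorphism* preserves $\le,\cdot,1,+,0$. An *embedding* also reflects $\le$.

An element $y$ is a *complement* of $x$ if $xy\le 0$ and $1\le x+y$. Complements are unique, since any two complements $y,y'$ of $x$ satisfy $y\le y(x+y')\le yx+y'\le y'$. We write $\bar x$ for the complement of $x$. Homomorphisms preserve existing complements. A bimonoid is *complemented* if every element has a complement.

A join $s=\bigvee s_i$ is *admissible* if $su=\bigvee s_iu$ for all $u$. A meet $s=\bigwedge s_i$ is *admissible* if $s+u=\bigwedge(s_i+u)$ for all $u$. An *ℓ-bimonoid* is a bimonoid in which all binary joins and meets exist and are admissible.

A *complemented Dedekind–MacNeille completion* of $A$, or *completion* for short, is an embedding $\iota\colon A\to B$ such that:

- $B$ is a complemented bimonoid and a complete lattice;
- every element of $B$ is a join of elements $\iota(a)\,\overline{\iota(b)}$ and a meet of elements $\iota(a)+\overline{\iota(b)}$, where $a,b\in A$.

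The main theorem of [GP] is the following. We include the preservation properties established there [GP, Fact 3.4, Theorems 3.21 and 3.22].

**Theorem 1.** *Every bimonoid $A$ has a completion $\iota\colon A\to B$, and $B$ is an ℓ-bimonoid. The map $\iota$ preserves an existing join or meet if and only if that join or meet is admissible. In particular, if $A$ is an ℓ-bimonoid, then $\iota$ is an embedding of ℓ-bimonoids.*

## 2. Earlier work and what is new

**Known proofs.** The only earlier proof of the full theorem that I know is that of Galatos and Přenosil [GP, §§3.2–3.3]. It adapts the involutive residuated frames of Galatos and Jipsen [GJ].

There are two related lines of work. Shulman [S], extending Hyland [H], embeds polycategories into $*$-autonomous categories while preserving tensors and cotensors. That route uses modules, Day convolution and the Chu construction, and it aims at an embedding rather than a doubly dense completion. For distributive lattices, where $\cdot=\wedge$ and $+=\vee$, Bezhanishvili and Holliday [BH] recently gave a direct construction in their new proof of Funayama's theorem.

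**Borrowed ideas.** Steps 1 and 2 below are Girard's phase semantics [G], presented by a quotient instead of by closed sets. Quotients of this kind appear as Polák's syntactic semirings [P] and as the implicational roles of Hlobil and Brandom [HB]; see also [B]. The monoid of pairs is taken from [GP]. The chain (6) is the usual verification of the cut rule, and it occurs in the proof of [GP, Lemma 3.23]. Identity (5) is an order-theoretic analogue of the duality of representable modules in [S, §3]. No result from these sources is assumed below.

**What is new.** The contribution is the proof, which reduces the theorem to identity (5). In a quotient of the power set of $(A,\cdot)\times(A,+)$, each of the two monoids of $A$ maps homomorphically into the multiplication for trivial reasons. Identity (5) says that these two maps are complements of each other. It yields preservation of sums, preservation and reflection of the order, and both density conditions. The table shows which parts of the original argument become unnecessary.

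| Task | In [GP] | Here |
|---|---|---|
| Building the algebra | Two monoids linked by four maps and a nuclear relation; laws verified for Galois closed sets (3.13–3.15, 3.17, 3.19) | A quotient of one monoid; the monoid laws are inherited |
| Embedding $A$ | Fourteen Gentzen conditions, Identity, Cut, and a quasi-homomorphism lemma (3.16, 3.18–3.20) | Identity (5) |
| Density | A further computation in the frame (3.21) | A set is the union of its singletons |
| Universality | Three comparison lemmas, and two maps shown to agree (3.6–3.9) | Uniqueness, and Theorem 1 applied to the extension |
| No units | A cut argument with sixteen cases, and further case checks left to the reader (3.23) | The same chain (6) |

Section 3 is the entire proof of Theorem 1. Sections 4 and 5 treat the companion results.

## 3. Proof of Theorem 1

Think of a pair $(a,b)$ as the fraction $a\bar b$, and of a set of pairs as the join of its fractions. Such a join should lie below $0$ exactly when $a\le b$ for each of its pairs. An element should be determined by the multipliers that send it below $0$. We take this as the definition.

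### Step 1. The ordered monoid

Let $M=A\times A$ be the monoid with product $(a,b)(c,d)=(ac,\,b+d)$ and unit $(1,0)$. The subsets of $M$ form a monoid under $XY=\{mn: m\in X,\ n\in Y\}$. Call $X\subseteq M$ *valid*, written $\vdash X$, if $a\le b$ for all $(a,b)\in X$. Define
$$X\le Y\quad\iff\quad \text{for every } Z\subseteq M,\ \ \vdash YZ\ \text{ implies }\ \vdash XZ .$$

This preorder extends inclusion, and $X\le Y$ implies $XW\le YW$ (test with $WZ$). Identifying $X$ and $Y$ when $X\le Y\le X$ therefore gives a partially ordered monoid $B$. We use the same letter for a set and its class, and equations between sets are read in $B$. Validity depends only on the class (test with the unit).

The set $(\bigcup X_i)Z=\bigcup X_iZ$ is valid exactly when every $X_iZ$ is valid. Hence unions give joins in $B$. So $B$ is a complete lattice, and multiplication distributes over all joins.

### Step 2. Complements and addition

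Let $Y^*=\{m\in M:\ \vdash Y\{m\}\}$, the largest set whose product with $Y$ is valid. Then
$$X\le Y\iff\ \vdash XY^*, \tag{1}$$
$$X\le Y^*\iff\ \vdash XY. \tag{2}$$
Indeed, (1) holds because the sets $Z$ with $\vdash YZ$ are the subsets of $Y^*$. For (2), if $X\le Y^*$, test with $Z=Y$. Conversely, $\vdash XY$ gives $X\subseteq Y^*$.

By (2), the class of $Y^*$ depends only on the class of $Y$. By (1) and (2), each of
$$X\le Y,\qquad X\le Y^{**},\qquad Y^*\le X^*$$
is equivalent to $\vdash XY^*$. So $*$ is an order-reversing involution of $B$. Transport the multiplication along it:
$$X+Y:=(X^*Y^*)^*,\qquad 0:=1^*.$$
This is an order-preserving monoid structure that distributes over all meets. By (2) and (1),
$$X\le Y+Z\iff\ \vdash XY^*Z^*\iff XZ^*\le Y. \tag{3}$$

In particular $(Y+Z)Z^*\le Y$. Multiplying by $X$ and applying (3) gives (H). Applying (3) to $Z\le 0+Z$ and to $1Z^*\le Z^*$ gives $ZZ^*\le 0$ and $1\le Z^*+Z$. Thus $B$ is a complete complemented ℓ-bimonoid, with $\bar Z=Z^*$.

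### Step 3. The key identity

For $a\in A$ put $\iota(a)=\{(a,0)\}$ and $\nu(a)=\{(1,a)\}$. By the definition of $M$,
$$\begin{gathered}\iota(ab)=\iota(a)\iota(b),\qquad \nu(a+b)=\nu(a)\nu(b),\\ \iota(1)=\nu(0)=1,\qquad \iota(a)\nu(b)=\{(a,b)\}.\end{gathered} \tag{4}$$
We claim that, in $B$,
$$\iota(a)^*=\nu(a). \tag{5}$$

Since $\{(a,a)\}$ is valid, (2) gives $\nu(a)\le\iota(a)^*$. By (1), the reverse inequality says that $\iota(a)^*\nu(a)^*$ is valid. So let $(u,v)\in\iota(a)^*$ and $(x,y)\in\nu(a)^*$. This means that $ua\le v$ and $x\le a+y$. Then
$$ux\ \le\ u(a+y)\ \le\ ua+y\ \le\ v+y, \tag{6}$$
as required.

### Step 4. Reading off the theorem

*Embedding.* By (4), $\iota$ preserves $\cdot$ and $1$. By (4) and (5),
$$\iota(a+b)=(\nu(a)\nu(b))^*=\iota(a)+\iota(b),\qquad \iota(0)=\nu(0)^*=0.$$
By (1) and (5), $\iota(a)\le\iota(b)$ holds if and only if $\{(a,b)\}$ is valid, that is, if and only if $a\le b$.

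*Density.* Every set is the union of its singletons, and $\{(a,b)\}=\iota(a)\iota(b)^*$. Apply this to $X$ and to $X^*$, and take complements in the second case:
$$X=\bigvee_{(a,b)\in X}\iota(a)\,\iota(b)^*=\bigwedge_{(a,b)\in X^*}\bigl(\iota(b)+\iota(a)^*\bigr).$$

*Joins and meets.* Validity is checked pair by pair, so equality in $B$ can be tested with singletons $Z=\{(u,v)\}$. Thus $\iota(s)=\bigvee\iota(s_i)$ says that, for all $u,v\in A$,
$$su\le v\iff s_iu\le v\ \text{ for all } i.$$
This says exactly that $s$ is the admissible join of the $s_i$. Likewise, $\iota(s)=\bigwedge\iota(s_i)$ is equivalent by (5) to $\nu(s)=\bigvee\nu(s_i)$. That equation says that, for all $u,v\in A$,
$$u\le s+v\iff u\le s_i+v\ \text{ for all } i.$$
This says exactly that $s$ is the admissible meet of the $s_i$. ∎

By (3), $B$ is also an involutive residuated lattice, with residual $Z\to Y=Y+Z^*$.

## 4. Uniqueness and universality

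Following [GP], a bimonoid $E\supseteq A$ is an *admissible $\Delta_1$-extension* of $A$ if every element of $E$ is an admissible join of elements $a\bar b$ and an admissible meet of elements $a+\bar b$. Here $a,b\in A$, and only those $b$ with a complement in $E$ are used.

**Theorem 2** (cf. [GP, Theorem 3.9 and Corollary 3.10]). *Let $\iota\colon A\to B$ be the completion constructed above.*

*(a) Every completion of $A$ is isomorphic to $B$ by a unique isomorphism over $A$.*

*(b) If $E$ is an admissible $\Delta_1$-extension of $A$, then exactly one homomorphism $E\to B$ extends $\iota$. It is an embedding, and it preserves all admissible joins and meets.*

*Proof.* In any complemented bimonoid,
$$xy\le z\iff x\le z+\bar y. \tag{7}$$
The left side gives $x\le x(y+\bar y)\le xy+\bar y\le z+\bar y$. The right side gives $xy\le y(\bar y+z)\le y\bar y+z\le z$.

By (7), multiplication distributes over existing joins, and $\bar y$ is the largest $x$ with $xy\le0$. The definition of a complement gives $\bar{\bar y}=y$ and $\bar 0=1$. Hence $x\le y\iff x\bar y\le0\iff\bar y\le\bar x$. Also $x\le y+z\iff x\bar y\bar z\le 0$, so $\overline{y+z}=\bar y\bar z$.

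(a) Let $C\supseteq A$ be a completion. For $X\subseteq M$ put
$$e(X)=\bigvee_{(a,b)\in X}a\bar b\in C.$$
The map $e$ is onto by density. By the preceding paragraph, $e(XY)=e(X)e(Y)$, and $X$ is valid if and only if $e(X)\le0$.

So $X\le Y$ holds if and only if, for all $z\in C$, $e(Y)z\le0$ implies $e(X)z\le0$. This is equivalent to $e(X)\le e(Y)$, as one sees by taking $z=\overline{e(Y)}$. Thus $e$ induces an isomorphism of ordered monoids $B\to C$ with $e(\iota(a))=a$. It preserves $0$, hence complements, hence $+$. Its uniqueness follows from (b) with $E=B$.

(b) Apply Theorem 1 to $E$, obtaining a completion $C\supseteq E$. We show that $C$ is also a completion of $A$.

Let $J\subseteq C$ consist of all joins of elements $a\bar b$ with $a,b\in A$. It is closed under joins and products. The inclusion $E\subseteq C$ preserves admissible joins, so $E\subseteq J$. It also preserves admissible meets, so each $y\in E$ is a meet in $C$ of elements $a+\bar b$, and therefore $\bar y\in J$. Hence $J$ contains $x\bar y$ for all $x,y\in E$, and so $J=C$. Taking complements gives meet density.

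The isomorphism constructed in (a) now yields an embedding $g\colon E\to B$ that extends $\iota$ and preserves admissible joins and meets.

Any homomorphism $h\colon E\to B$ extending $\iota$ agrees with $g$ on the elements $a\bar b$ and $a+\bar b$ of $E$. Write $x\in E$ as an admissible join $\bigvee p_i$ and an admissible meet $\bigwedge q_j$ of such elements. Then
$$g(x)=\bigvee h(p_i)\le h(x)\le\bigwedge h(q_j)=g(x),$$
so $h=g$. ∎

**Remark.** In [GP, Theorem 3.9] the embedding in (b) is called complete. This must be read as referring to admissible joins and meets. Indeed, one may take $E=A$, and by Theorem 1 a non-admissible join is not preserved. An example is the join of two atoms in the five-element diamond lattice, with both operations equal to $\wedge$ and both units equal to the top.

## 5. The version without units

A *bisemigroup* or *ℓ-bisemigroup* is defined as in Section 1, but without $1$ and $0$.

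**Theorem 3** ([GP, Theorem 3.24]). *Let $A$ be a bisemigroup, $F$ an upset, $I$ a downset, and $\alpha$ a truth value. Assume that $a\le af$ and $a+i\le a$ for all $a\in A$, $f\in F$, $i\in I$, and that $\alpha$ is true if $F\cap I\ne\emptyset$. Then $A$ embeds in a complete complemented ℓ-bimonoid in which, for $a,b\in A$:*

- *the elements $1,a,\bar b,a\bar b$ are join dense, and the elements $0,a,\bar b,a+\bar b$ are meet dense;*
- *$1\le a$ iff $a\in F$; $\ a\le0$ iff $a\in I$; and $1\le0$ iff $\alpha$ is true.*

*If $A$ is an ℓ-bisemigroup, $F$ is a filter and $I$ is an ideal (both possibly empty), then the embedding preserves $\vee$ and $\wedge$.*

*Proof.* Adjoin a new unit $1$ to $(A,\cdot)$ and a new unit $0$ to $(A,+)$. Let $M=A^1\times A^0$ be the product of the resulting monoids. Extend $\le$ to a relation between $A^1$ and $A^0$, using the second bullet as the definition, and define validity by this relation. Steps 1 and 2 apply unchanged, since they work for any monoid with any choice of valid elements.

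For Step 3, let $a\in A$, $u,x\in A^1$ and $v,y\in A^0$, with $ua\le v$ and $x\le a+y$. The two middle terms of (6) lie in $A$, and all three links still hold:

- The first is the hypothesis or monotonicity, unless $x=1$ and $u\in A$. Then it is $u\le uf$ with $f=a+y\in F$.
- The second is (H), or an equality if $u=1$ or $y=0$.
- The third is the hypothesis or monotonicity, unless $v=0$ and $y\in A$. Then it is $i+y\le y$ with $i=ua\in I$.

The links compose because $F$ is an upset, $I$ is a downset, and $F\cap I\neq\emptyset$ forces $\alpha$. So (5) holds for all $a\in A$.

Embedding and density follow as in Step 4, the singletons now being $1$, $\iota(a)$, $\iota(b)^*$ and $\iota(a)\iota(b)^*$. By (1) and (5), the three inequalities in the second bullet express the validity of $\{(1,a)\}$, $\{(a,0)\}$ and $\{(1,0)\}$, as required.

Finally, the tests in Step 4 for binary joins and meets still apply. When $v=0$, the test for joins holds because $I$ is an ideal. When $u=1$, the test for meets holds because $F$ is a filter. ∎
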